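\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\vint}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}\ \,}

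\begin{document}

\title{Sharp stability for inverse transport problems, uniformly in the Knudsen number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the albedo operator of the stationary radiative transfer equation determines either the absorption or the scattering coefficient, the other being known, with a modulus of continuity that does not depend on the Knudsen number $\eps$. For coefficients bounded in $H^s$, with $s$ large, and a data error $\delta$, this modulus is $|\log\delta|^{-s}$ in every dimension $d\ge2$. It is optimal in the whole range $\delta\ge e^{-c/\eps}$, so the transition from logarithmic to H\"older stability occurs at exponentially small errors. We also show that, for media known near the boundary, isotropic sources and angularly averaged measurements control the full albedo operator up to an error $e^{-c/\eps}$. This gives the sharp stability for averaged data in the same range.
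\end{abstract}

\maketitle

\section{Introduction}

Kinetic equations lie between the particle and the continuum descriptions of a physical system. The parameter that connects the two is the Knudsen number $\eps$, the ratio of the mean free path to the size of the domain. For photons in a scattering medium, the kinetic model is the radiative transfer equation (RTE), and its limit as $\eps\to0$ is an elliptic equation. For the forward problem this limit is classical \cite{BLP,BSS}.

The inverse problems for the two models are solved by unrelated methods. For the RTE one isolates the particles that have scattered at most once. This is the singular decomposition of Choulli and Stefanov \cite{CS}, and it leads to H\"older stability \cite{Wang,StU,BJ}; see the review \cite{Bal}. Li and Sun \cite{LS} combined it with energy estimates and the averaging lemma, and thereby reached critical media and a nonlinear model. For the elliptic equation one faces Calder\'on's problem, which is solved with exponentially growing solutions \cite{SyU,Buk}. There the stability is only logarithmic \cite{Ale,Man}, with an exponent that grows with the smoothness \cite{Nov,San}.

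Optical tomography in tissue operates between these two theories. The Knudsen number is small but positive, and only a fraction $e^{-c/\eps}$ of the photons crosses the medium unscattered. In this paper we determine the stability of the inverse problem in this regime.

\subsection{Diffusion scaling}
Let $\Omega\subseteq\R^d$, $d\ge2$, be a bounded convex domain with a smooth boundary, and let $0<\eps\le1$. We study
\begin{equation}\label{eq:RTE}
 Tf:=\frac1\eps\,v\cdot\nabla f+\frac{\sigma(x)}{\eps^2}Lf+a(x)f=0\,,\qquad x\in\Omega\,,\ v\in\Ss^{d-1}\,,
\end{equation}
where $\sigma$ is the scattering coefficient, $a$ is the absorption coefficient, and
\[
 Lf(v)=f(v)-\int_{\Ss^{d-1}}p(v\cdot v')f(v')\rd v'\,.
\]
The measure on the sphere is normalized, and $\vint f$ denotes the average in $v$. The phase function $p$ is known, bounded and nonnegative, with $L1=0$. Isotropic and Henyey--Greenstein scattering are both included. We have $Lv=\lambda v$ for some $\lambda>0$. The limit of \eqref{eq:RTE} is $-\nabla\cdot(D\nabla\rho)+a\rho=0$, and the substitution $u=\sqrt D\rho$ turns it into $(-\Delta+q)u=0$. Here
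\[
 D=\frac1{d\lambda\sigma}\,,\qquad q=\frac{\Delta\sqrt D}{\sqrt D}+\frac aD\,.
\]

Let $n$ be the outward normal. We equip $\Gamma_\pm=\{(x,v):x\in\partial\Omega,\ \pm n\cdot v>0\}$ with the measure $|n\cdot v|\rd S\rd v$. For each $\phi\in L^2(\Gamma_-)$, equation \eqref{eq:RTE} has a unique solution with $f|_{\Gamma_-}=\phi$ \cite{DL,ES}. We consider two kinds of data:
\[
 \cA:\ \phi(x,v)\mapsto f|_{\Gamma_+}\,,\qquad\qquad
 \Lambda:\ \phi(x)\mapsto\eps^{-1}\vint{(n\cdot v)f}\big|_{\partial\Omega}\,.
\]
The first is the albedo operator. The second uses only isotropic sources and the net flux, and is closer to what is measured in practice. For two media $(\sigma_j,a_j)$, $j=1,2$, we set
\[
 \delta=\eps^{-1}\norm{\cA_1-\cA_2}_{L^2(\Gamma_-)\to L^2(\Gamma_+)}\,,\qquad
 \bar\delta=\norm{\Lambda_1-\Lambda_2}_{L^2(\partial\Omega)\to L^2(\partial\Omega)}\,.
\]

The loss of stability as $\eps\to0$ was first studied by Chen, Li and Wang \cite{CLW} for a linearized problem. Lai, Li and Uhlmann \cite{LLU} proved upper bounds for the nonlinear problem. Their bounds contain a term $e^{C/\eps}\delta^\theta$, so they give information only when $\delta$ is exponentially small. Lower bounds for $\Lambda$ are due to Zhao and Zhong \cite{ZZ} in a ball, and to Dematt\`e, Felisi, R\"uland and Vel\'azquez \cite{DFRV} in general geometries. These bounds are logarithmic while the error exceeds a power of $\eps$, and of H\"older type below that level. To our knowledge, no upper bound uniform in $\eps$ has appeared, and the location of the transition was open. For $\Lambda$, upper bounds were limited to weakly scattering or linearized settings; see \cite{BLM} and the discussion in \cite{ZZ}.

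The usual diffusion approximation does not close this gap. To see the frequency $\tau$ one needs solutions of size $e^{C\tau}$, so an error $O(\eps^k)$ restricts $\tau$ to $O(|\log\eps|)$. Our approach is to derive an exact equation for the density $\vint f$. We show that it is a Schr\"odinger equation, up to an invertible factor and a bounded nonlocal potential, in exponentially weighted spaces with rates up to $c/\eps$. The reason is rotation invariance: at low frequencies the symbol is a function of $\zeta\cdot\zeta$, so its complex zeros are those of the Laplacian, whatever the value of $\sigma(x)$. In homogeneous media this fact is familiar from simplified $P_N$ theory \cite{LMM}. No boundary layer expansion is needed.

\subsection{Main Results}
Fix an integer $s\ge3d+14$ and a number $M>1$. We call two media an \emph{admissible pair} if
\[
 \norm{\sigma_j}_{H^s(\Omega)}+\norm{a_j}_{H^s(\Omega)}\le M\,,\qquad \sigma_j\ge M^{-1}\,,\qquad a_j\ge0\,,\qquad
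 \sigma_1-\sigma_2,\ a_1-a_2\in H^s_0(\Omega)\,.
\]
We write $\err=\norm{\sigma_1-\sigma_2}_{L^2(\Omega)}+\norm{a_1-a_2}_{L^2(\Omega)}$. The positive constants $c,C$ may change from line to line. They depend only on $\Omega,p,s,M$, and on the set $K$ when it is present. In particular, they never depend on $\eps$.

The first result is the uniform stability estimate.

\begin{thm}\label{thm:stability}
Let $0<\eps\le1$, and consider an admissible pair with $\delta\le1/2$. If $\sigma_1=\sigma_2$ or $a_1=a_2$, then
\begin{equation}\label{eq:main}
 \err\le C\min\Big\{|\log\delta|^{-s}\,,\ e^{C/\eps}\delta^{\frac{2s}{2s+1}}\Big\}\,.
\end{equation}
If both coefficients are allowed to differ, then
\begin{equation}\label{eq:main-q}
 \norm{q_1-q_2}_{L^2(\Omega)}\le C\big(|\log\delta|^{-(s-2)}+\eps^2\big)\,.
\end{equation}
\end{thm}

The new part of \eqref{eq:main} is the logarithmic bound; the other bound is of the type found in \cite{LLU}. The limit equation determines only $q$, and not $\sigma$ and $a$ separately \cite{AL}. This is why one coefficient is assumed known in \eqref{eq:main}.

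The second result says that angular resolution adds only an exponentially small amount of information.

\begin{thm}\label{thm:averaged}
Let $0<\eps\le1$, and consider an admissible pair of media that agree outside a compact set $K\subseteq\Omega$. Then
\begin{equation}\label{eq:equivalence}
 \bar\delta\le\delta\le C\bar\delta+Ce^{-c/\eps}\,.
\end{equation}
Consequently, if $\bar\delta\le1/2$, then \eqref{eq:main-q} holds with $\bar\delta$ in place of $\delta$. If moreover $\sigma_1=\sigma_2$ or $a_1=a_2$, then
\begin{equation}\label{eq:main-avg}
 \err\le C\big(|\log\bar\delta|^{-s}+\eps^s\big)\,.
\end{equation}
\end{thm}

The third result is the matching lower bound.

\begin{thm}\label{thm:optimal}
Suppose $M$ is large enough. There is $c>0$ with the following property. Whenever $0<\eps\le1$ and $e^{-c/\eps}\le\eta\le1/2$, there is an admissible pair with $\sigma_1=\sigma_2$, and another with $a_1=a_2$, such that
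\[
 \bar\delta\le\delta\le\eta\qquad\text{and}\qquad \err\ge c\,|\log\eta|^{-s}\,.
\]
These media agree outside a fixed closed ball in $\Omega$.
\end{thm}

We add two comments. First, let $\omega_\eps(\eta)$ be the supremum of $\err$ over admissible pairs with one common coefficient and $\delta\le\eta$. The theorems give
\[
 \omega_\eps(\eta)\asymp|\log\eta|^{-s}\quad\text{for } e^{-c/\eps}\le\eta\le\tfrac12\,,\qquad\qquad
 \omega_\eps(\eta)\le C\eta^{1/2}\quad\text{for }\eta\le e^{-C/\eps}\,.
\]
The first relation also holds for averaged data when the media agree near the boundary. For comparison, the lower bound in \cite{DFRV} has the exponent $2s+s/d$ and is logarithmic only above a power of $\eps$.

Second, we do not identify the constant in the threshold $e^{-c/\eps}$, and \eqref{eq:main-avg} does not assert exact uniqueness from $\Lambda$ at fixed $\eps$. The condition on $s$ has not been optimized.

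Section~\ref{sec:density} derives the equation for the density. Theorems~\ref{thm:stability}, \ref{thm:averaged} and~\ref{thm:optimal} are proved in Sections~\ref{sec:recovery}, \ref{sec:averaged} and~\ref{sec:optimal}. The appendices contain the proofs of the auxiliary lemmas.

\section{The Equation for the Density}\label{sec:density}

We write $\norm{\cdot}$ for $L^2$-norms, $f^\perp=f-\vint f$, and $\check f(x,v)=f(x,-v)$. By the Funk--Hecke formula, the eigenvalues of $I-L$ on nonconstant spherical harmonics are less than $1$ and tend to $0$. Hence
\begin{equation}\label{eq:gap}
 \vint{\bar f\,Lf}\ge c\,\vint{|f^\perp|^2}\,.
\end{equation}
The transpose of $T$ is obtained by reversing $v$. By Green's formula, the operator
\[
 \cD\phi(x,v)=\eps^{-1}\big((\cA_1-\cA_2)\phi\big)(x,-v)
\]
is therefore real and symmetric on $L^2(\Gamma_-)$. Its norm is $\delta$. Let $T_jf_j=0$ with incoming data $\phi_j$. Subtract from $f_1$ the solution for the second medium with data $\phi_1$, and test the equation for the difference against $\check f_2$. This gives
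\begin{equation}\label{eq:identity}
 \cB(f_1,f_2):=\int_\Omega\vint{\check f_2\,(T_1-T_2)f_1}\rd x=-\int_{\Gamma_-}(\cD\phi_1)\,\phi_2\,.
\end{equation}
The following energy estimates are proved in Appendix~\ref{app:energy}.

\begin{lem}\label{lem:energy}
\textup{(a)} If $Tf=0$ in $\Omega$, then $\norm f\le C\norm f_{L^2(\Gamma_-)}$.

\textup{(b)} Let $\omega(x)$ be Lipschitz. If $Tf=0$ on the support of $\omega$ in $\Omega$, and $\omega f=0$ on $\Gamma_-$, then
\[
 \eps^{-1}\norm{\omega f}_{L^2(\Gamma_+)}^2+\eps^{-2}\norm{\omega f^\perp}^2\le C\norm{f\nabla\omega}^2\,.
\]
\end{lem}

Let $B_R$ be the ball of radius $R$ about the origin. A dilation multiplies $\sigma$ and $a$ by a constant, so we may assume $0\in\Omega$ and $\bar\Omega\subseteq B_1$. We extend $\log\sigma$ and $a$ to functions bounded in $H^s$ with compact support in $B_1$. For an admissible pair we use the same values outside $\Omega$. Given an orthonormal frame $e_1,\dots,e_d$, we then repeat the coefficients periodically, with period cell $[-\pi,\pi]^d$ in that frame. Set
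\[
 r=d+5\,,\qquad m=r+4\,,\qquad m_*=m+d+2\,.
\]
The coefficients are bounded in $C^{m_*+3}$.

We use two families of spaces, of scalar or $L^2(\Ss^{d-1})$-valued functions. They involve a constant $c_0\in(0,1/4)$, which is fixed in Proposition~\ref{prop:reduction}.
\begin{itemize}
\item For a bounded Lipschitz function $\Phi$ with $|\nabla\Phi|\le c_0/\eps$, the space $L^2_\Phi$ is $L^2(\R^d)$ with the norm $\norm u_\Phi=\norm{e^\Phi u}$.
\item For $\zeta=\tau(e_1+ie_2)$ with $1\le\tau\le c_0/\eps$, the space $X^j_\zeta$ consists of the functions $u=e^{\zeta\cdot x}w$ with $w=\sum_{k\in\Z^d+e_1/2}w_ke^{ik\cdot x}$. Its norm is $\norm w_{H^j([-\pi,\pi]^d)}$.
\end{itemize}
The shifted lattice is due to H\"ahner \cite{Hah}. Every nonzero $\zeta\in\C^d$ with $\zeta\cdot\zeta=0$ equals $\tau(e_1+ie_2)$ in some frame, with $\tau=|\re\zeta|$. Below, $X$ stands for any of the spaces $L^2_\Phi$ and $X^m_\zeta$.

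Let $\cT=\{y\in\C^d:|\re y|<3c_0\}$. A \emph{symbol} is a function $b(x,y)=\sum_{l\in\Z^d}b_l(y)e^{il\cdot x}$ that is holomorphic in $y\in\cT$ and bounded in $C^{m_*}_x$ uniformly in $y$. It may take values in $L^2(\Ss^{d-1})$. We define $\Op(b)=\sum_le^{il\cdot x}b_l(\eps\nabla)$. The next lemma is proved in Appendix~\ref{app:technical}.

\begin{lem}\label{lem:calculus}
For every $\eps>0$ and every symbol $b$, we have $\norm{\Op(b)}_{X\to X}\le C$. For scalar symbols $b,b'$, we have $\norm{\Op(b)\Op(b')-\Op(bb')}_{X\to X}\le C\eps$. The constants depend only on $d$, $c_0$ and the bounds of the symbols.
\end{lem}

Let $\Pi f=\vint f$ and $\gamma=D^{-1/2}$. On the whole space, define
\[
 \cR=(\eps^2T+\Pi)^{-1}\,,\qquad
 \cP u=\eps^{-2}\gamma\big(\gamma u-\vint{\cR(\gamma u)}\big)\,,\qquad
 \cH=-\Delta(1-\eps^2\Delta)^{-1}\,.
\]
The scalar operator $\cP$ is equivalent to $T$. Indeed, the definitions give
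\begin{align}
 f=\cR(\gamma u)\quad&\Longrightarrow\quad \gamma Tf=\cP u\,,\quad \vint f=\gamma u-\eps^2\gamma^{-1}\cP u\,,\label{eq:P-to-T}\\
 \eps^2Tf=S\,,\quad \vint f=\gamma u\quad&\Longrightarrow\quad \eps^2\cP u=\gamma\vint{\cR S}\,.\label{eq:T-to-P}
\end{align}
All three theorems rest on the following description of $\cP$.

\begin{prop}\label{prop:reduction}
There are $c_0,\eps_0>0$ such that for $\eps\le\eps_0$ the operator $\cR$ exists and
\[
 \cP=E\cH+Q\,,
\]
where $\cR$, $E$, $E^{-1}$ and $Q$ have norm at most $C$ on every $X$. On $L^2(\R^d)$ these operators do not depend on $\Phi$. For the constant medium $(\sigma,a)=(1,0)$ we have $Q=0$. Moreover,
\begin{equation}\label{eq:consistency}
 \norm{\cP u-(-\Delta+q)u}_{X^m_\zeta}\le C\eps\tau\norm u_{X^{m+4}_\zeta}\,.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:gap}, the operator $\cN(x)=\sigma(x)L+\Pi$ satisfies $\cN\ge\nu$ for some $\nu>0$. We take $c_0\le\nu/12$. After conjugation by the exponential weight, $\eps^2T+\Pi$ is the sum of the skew-adjoint operator $\eps v\cdot\nabla$ and a bounded operator with real part at least $\nu-c_0-C\eps^2\ge\nu/2$. Thus $\cR$ is bounded on $L^2_\Phi$ and on $X^0_\zeta$. Differentiating the equation gives the bound on $X^m_\zeta$.

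\step{Step 1: expansion of $\cR$}
Let $R_y=(\cN+v\cdot y)^{-1}$, which has norm at most $2/\nu$ for $|\re y|<\nu/2$. Define
\[
 F_0=R_y\gamma\,,\qquad F_1=-R_y(v\cdot\nabla_xF_0)\,,\qquad F_2=-R_y(v\cdot\nabla_xF_1+aF_0)\,.
\]
These are symbols, with bounds valid for all $|\re y|<\nu/2$. By construction,
\[
 (\eps^2T+\Pi)\Op(F_0+\eps F_1+\eps^2F_2)=\gamma+\eps^3\Op(v\cdot\nabla_xF_2+aF_1+\eps aF_2)\,.
\]
Applying $\cR$ and averaging, we obtain on $X$
\begin{equation}\label{eq:expansion}
 \cP=\Op(\eps^{-2}P_0+\eps^{-1}P_1+P_2)+O(\eps)\,,
\end{equation}
where $P_0=\gamma(\gamma-\vint{F_0})$, $P_1=-\gamma\vint{F_1}$ and $P_2=-\gamma\vint{F_2}$. For the constant medium, $F_1$, $F_2$ and the remainder vanish.

\step{Step 2: small $y$}
We have $\cN^{-1}1=1$ and $\cN^{-1}v=dDv$. Hence
\[
 F_0=\gamma(1-dD\,v\cdot y)+O(|y|^2)\,,\qquad F_1=-dD\,v\cdot\nabla\gamma+O(|y|)\,.
\]
Since $\vint{\cN G}=\vint G$ for every $G$, and $\gamma^2D=1$, averaging the equations for $F_j$ gives
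\begin{align*}
 P_0&=\gamma\vint{(v\cdot y)F_0}=-y\cdot y+O(|y|^3)\,,\\
 P_1&=\gamma\vint{v\cdot\nabla_xF_0+(v\cdot y)F_1}=-\gamma\,y\cdot\big(\nabla(\gamma D)+D\nabla\gamma\big)+O(|y|^2)=O(|y|^2)\,,\\
 P_2&=-\gamma\nabla\cdot(D\nabla\gamma)+a\gamma^2+O(|y|)=q+O(|y|)\,.
\end{align*}

We now use rotation invariance, with $x$ fixed. The function $F_0$ is unchanged when one orthogonal matrix acts on both $y$ and $v$, and so is each $\partial_{x_j}F_0$. Thus $P_0$ is an $O(d)$-invariant function of $y$, and each vector $\vint{R_y(v\,\partial_{x_j}F_0)}$ is $O(d)$-equivariant. Their homogeneous Taylor terms are therefore multiples of $(y\cdot y)^k$ and of $(y\cdot y)^ky$, respectively. It follows that near $y=0$
\[
 P_0=-y\cdot y+(y\cdot y)^2\beta_0(x,y\cdot y)\,,\qquad P_1=(y\cdot y)\sum_{j=1}^dy_j\beta_j(x,y\cdot y)\,.
\]
By Cauchy's estimates along $y\in\C e_1$, the $\beta_j$ are holomorphic and bounded in $C^{m_*}_x$ on a fixed disk. Let $\mu(y)=-y\cdot y/(1-y\cdot y)$, so that $\cH=\eps^{-2}\mu(\eps\nabla)$. On a fixed ball $|y|\le y_0$, the quotients $P_0/\mu$ and $P_1/\mu$ are then holomorphic and bounded, and $|P_0/\mu|\ge1/2$.

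\step{Step 3: large $y$}
Let $y=i\xi$ with $\xi\in\R^d$ and $|\xi|\ge y_0/2$. Put $F=R_y1$ and $\theta=1-\vint F=P_0/\gamma^2$. Then $\sigma LF+i(v\cdot\xi)F=\theta$. Testing with $\bar F$ and taking real parts gives $\norm{F^\perp}^2\le C|\theta|$, with norms in $v$. The equation also gives
\[
 |\xi|\big(d^{-1/2}|1-\theta|-\norm{F^\perp}\big)\le\norm{(v\cdot\xi)F}\le|\theta|+C\norm{F^\perp}\,.
\]
These two inequalities force $|\theta|\ge c$. By Cauchy's estimates, $P_0$ is uniformly Lipschitz in $y$ for $|\re y|\le\nu/4$. We can therefore fix $c_0\le y_0/6$ so small that $|P_0|\ge c$ for $y\in\cT$ with $|y|\ge y_0$. For such $y$ we also have $-\re(y\cdot y)\ge|y|^2/2$, so $c\le|\mu|\le C$.

\step{Step 4: conclusion}
We have shown that $P_0/\mu$, $\mu/P_0$ and $P_1/\mu$ are symbols. Set $E=\Op\big((P_0+\eps P_1)/\mu\big)$. By Lemma~\ref{lem:calculus}, $\Op(\mu/P_0)$ is a left and right inverse of $E$ up to $O(\eps)$. Hence $E^{-1}$ is bounded for small $\eps$. By \eqref{eq:expansion}, $Q=\cP-E\cH$ is bounded.

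Steps 2 and 3 also show that, on all of $\cT$ and in the norm of $C_x^{m_*}$,
\[
 P_0+y\cdot y=O(|y\cdot y|^2)\,,\qquad P_1=O(|y\cdot y|)\,,\qquad P_2-q=O(|y|)\,.
\]
On the $k$th Fourier mode of $X^m_\zeta$ we have $y=\eps(\zeta+ik)$. Because $\zeta\cdot\zeta=0$,
\[
 |y\cdot y|\le C\eps^2\tau(1+|k|)^2\,,\qquad |y|\le C\eps\tau(1+|k|)\,.
\]
So $\eps^{-2}(P_0+y\cdot y)+\eps^{-1}P_1+P_2-q$ has $C_x^{m_*}$-norm at most $C\eps\tau(1+|k|)^4$. Expanding it in a Fourier series in $x$ and using \eqref{eq:expansion}, we obtain \eqref{eq:consistency}.
\end{proof}

\section{Recovery of the Coefficients: Exponentially Growing Solutions}\label{sec:recovery}

In this section we prove Theorem~\ref{thm:stability}. The plan is to lift exponentially growing solutions of the Schr\"odinger equation to exact solutions of the RTE, and to insert them into \eqref{eq:identity}.

For $k\in\Z^d+e_1/2$ we have $|\im((\zeta+ik)\cdot(\zeta+ik))|=2\tau|k_1|\ge\tau$. Hence $\Delta^{-1}$ and $\cH^{-1}=\eps^2-\Delta^{-1}$ have norm at most $2/\tau$ on $X^j_\zeta$. By Neumann series, there is $\tau_0\ge1$ such that
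\begin{equation}\label{eq:inverses}
 \norm{(-\Delta+q)^{-1}}_{X_\zeta^{m+4}\to X_\zeta^{m+4}}\le\frac C\tau\,,\qquad
 \norm{\cP^{-1}}_{X_\zeta^m\to X_\zeta^m}\le\frac C\tau
\end{equation}
for $\eps\le\eps_0$ and $\tau_0\le\tau\le c_0/\eps$. The first bound does not involve $\eps$, so it holds for all $\tau\ge\tau_0$. It yields the solutions of Sylvester and Uhlmann \cite{SyU} to $(-\Delta+q)u=0$ in $B_2$:
\begin{equation}\label{eq:CGO}
 u=e^{\zeta\cdot x}-(-\Delta+q)^{-1}(qe^{\zeta\cdot x})=e^{\zeta\cdot x}w\,,\qquad \norm{w-1}_{H^{m+4}(B_2)}\le C/\tau\,.
\end{equation}
Here and below, a function with compact support in the period cell is identified with its extension in $X^j_\zeta$. The second bound in \eqref{eq:inverses} yields kinetic solutions.

\begin{lem}\label{lem:lifting}
Let $\eps\le\eps_0$ and $\tau_0\le\tau\le c_0/\eps$. Suppose $u=e^{\zeta\cdot x}w$ solves $(-\Delta+q)u=0$ in $B_2$, with $\norm w_{H^{m+4}(B_2)}\le1$. Then there is a solution $f=e^{\zeta\cdot x}F$ of $Tf=0$ in $B_1$ such that
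\[
 \norm F_{H^m(B_1;L^2(\Ss^{d-1}))}\le C\,,\qquad \norm{\sqrt D\vint F-w}_{H^m(B_1)}\le C\eps\,.
\]
\end{lem}

\begin{proof}
Take $\chi_1,\chi_2\in C_c^\infty(B_2)$ with $\chi_1=1$ on $B_1$ and $\chi_2=1$ near the support of $\chi_1$. By \eqref{eq:consistency}, $\chi_1\cP(\chi_2u)$ is $O(\eps\tau)$ in $X^m_\zeta$. By \eqref{eq:inverses}, the function
\[
 \tilde u=\chi_2u-\cP^{-1}\big(\chi_1\cP(\chi_2u)\big)
\]
differs from $\chi_2u$ by $O(\eps)$ in $X_\zeta^m$. It satisfies $\cP\tilde u=0$ in $B_1$. By \eqref{eq:P-to-T}, $f=\cR(\gamma\tilde u)$ has the required properties.
\end{proof}

For $g$ supported in $\bar\Omega$ and $\xi\in\R^d$, let $[g]_\xi=\norm{e^{-i\xi\cdot x}g}_{H^{-r}(\R^d)}$. By duality, and by Peetre's inequality with $r>d/2+4$,
\begin{equation}\label{eq:bracket}
 \Big|\int e^{-i\xi\cdot x}gW\rd x\Big|\le C[g]_\xi\norm W_{H^r(B_1)}\,,\qquad
 \int(1+|\xi|)^{2\alpha}[g]_\xi^2\rd\xi\le C\norm g_{H^\alpha}^2\quad\text{for }|\alpha|\le4\,.
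\end{equation}
For an admissible pair we write $h=q_1-q_2$, which is supported in $\bar\Omega$.

\begin{prop}\label{prop:integral}
Let $\eps\le\eps_0$ and $\tau_0\le\tau\le c_0/\eps$. Let $\zeta_j\cdot\zeta_j=0$, $|\re\zeta_j|=\tau$, and $\zeta_1+\zeta_2=-i\xi$ with $\xi\in\R^d$. Suppose $u_j=e^{\zeta_j\cdot x}w_j$ solves $(-\Delta+q_j)u_j=0$ in $B_2$, with $\norm{w_j}_{H^{m+4}(B_2)}\le1$. Then
\[
 \Big|\int hu_1u_2\rd x\Big|\le C\Big(e^{2\tau}\delta+\eps[h]_\xi+\eps^2\tau^4[\sigma_1-\sigma_2]_\xi+\eps^2\tau^2[a_1-a_2]_\xi\Big)\,.
\]
\end{prop}

\begin{proof}
Let $f_j$ be given by Lemma~\ref{lem:lifting}, and put $\rho_j=\vint{f_j}$ and $\tilde u_j=\sqrt{D_j}\rho_j$. By \eqref{eq:identity} and the trace theorem, $|\cB(f_1,f_2)|\le Ce^{2\tau}\delta$. We compare $\cB(f_1,f_2)$ with $\int hu_1u_2$.

\step{Step 1: Chapman--Enskog expansion}
We drop the index $j$. In this step $O(\theta)$ denotes a function $e^{\zeta\cdot x}G$ with $\norm G_{H^r(B_1;L^2)}\le C\theta$. Let $f^e$ and $f^o$ be the even and odd parts of $f^\perp$ in $v$. The equation reads
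\[
 \sigma Lf^e=-\eps v\cdot\nabla f^o-\eps^2a(\rho+f^e)\,,\qquad
 \sigma Lf^o=-\eps v\cdot\nabla(\rho+f^e)-\eps^2af^o\,.
\]
Each derivative costs a factor $\tau$, and we have $m-r=4$ derivatives to spare. Using \eqref{eq:gap}, we find successively
\[
 f^\perp=O(\eps\tau)\,,\qquad f^e=O(\eps^2\tau^2)\,,\qquad f^o=-\eps dD\,v\cdot\nabla\rho+O(\eps^3\tau^3)\,.
\]
The conservation law $\eps^{-1}\nabla\cdot\vint{vf^o}+a\rho=0$ then gives
\[
 S:=-\nabla\cdot(D\nabla\rho)+a\rho=O(\eps^2\tau^4)\,.
\]
Now restore the indices. We have $\vint{\check f_2Lf_1}=\vint{f_2^eLf_1^e}-\vint{f_2^oLf_1^o}$ and $d\lambda(\sigma_2-\sigma_1)D_1D_2=D_1-D_2$. Define
\[
 I_j(\rho,\rho')=\int_{B_1}\big(D_j\nabla\rho\cdot\nabla\rho'+a_j\rho\rho'\big)\rd x\,.
\]
Since $H^r(B_1)$ is an algebra, \eqref{eq:bracket} gives
\[
 \big|\cB(f_1,f_2)-(I_1-I_2)(\rho_1,\rho_2)\big|\le C\eps^2\tau^4[\sigma_1-\sigma_2]_\xi+C\eps^2\tau^2[a_1-a_2]_\xi\,.
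\]

\step{Step 2: Liouville transform}
Let $\vartheta=\sqrt{D_2/D_1}$. Integration by parts gives
\begin{align*}
 I_1(\rho_1,\vartheta\rho_2)&=\int_{B_1}\big(\nabla\tilde u_1\cdot\nabla\tilde u_2+q_1\tilde u_1\tilde u_2\big)\rd x\,,\\
 I_2(\vartheta^{-1}\rho_1,\rho_2)&=\int_{B_1}\big(\nabla\tilde u_1\cdot\nabla\tilde u_2+q_2\tilde u_1\tilde u_2\big)\rd x\,.
\end{align*}
Since $\vartheta=1$ outside $\Omega$, it follows that
\[
 (I_1-I_2)(\rho_1,\rho_2)=\int h\tilde u_1\tilde u_2+\int(1-\vartheta)S_1\rho_2-\int(1-\vartheta^{-1})S_2\rho_1\,.
\]
Each of $1-\vartheta^{\pm1}$ is the product of $\sigma_1-\sigma_2$ and a function bounded in $H^r(B_1)$. So the last two integrals are at most $C\eps^2\tau^4[\sigma_1-\sigma_2]_\xi$. By Lemma~\ref{lem:lifting}, replacing $\tilde u_1\tilde u_2$ by $u_1u_2$ changes the first integral by at most $C\eps[h]_\xi$.
\end{proof}

Low frequencies are handled by the following lemma, which concerns only the limit equation. It follows by compactness from the density of products of solutions \cite{SyU,Buk}; see Appendix~\ref{app:density}.

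\begin{lem}\label{lem:low}
Let $\alpha\in\{0,-2\}$ and $\kappa>0$. There is $C_\kappa$ such that, for every admissible pair and every $g\in H^\alpha(\R^d)$ supported in $\bar\Omega$,
\[
 \norm g_{H^{\alpha-1}}\le\kappa\norm g_{H^\alpha}+C_\kappa\sup\Big|\int gu_1u_2\rd x\Big|\,.
\]
The supremum is over the solutions of $(-\Delta+q_j)u_j=0$ in $B_2$ with $\norm{u_j}_{H^{m+4}(B_2)}\le1$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
In the first two steps, $\eps$ is small and $2\tau_0\le N\le c_0/\eps$. For $\alpha\in\{0,-2\}$ we put
\[
 Y_\alpha=\norm{\sigma_1-\sigma_2}_{H^{\alpha+2}}+\norm{a_1-a_2}_{H^\alpha}\,,\qquad Y=\min\{N^2Y_\alpha,\,Y_{\alpha+2}\}\,.
\]

\step{Step 1: estimate of the potential}
For $2\tau_0\le|\xi|\le N$, choose a unit vector $e\perp\xi$ and let $\zeta_{1,2}=\frac12(\pm|\xi|e-i\xi)$. Then $\tau=|\xi|/2$, and the solutions \eqref{eq:CGO} satisfy
\begin{equation}\label{eq:Fourier}
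 \Big|\hat h(\xi)-\int hu_1u_2\rd x\Big|\le C|\xi|^{-1}[h]_\xi\,.
\end{equation}
Since $\eps\le|\xi|^{-1}$, Proposition~\ref{prop:integral} yields
\[
 |\hat h(\xi)|\le C\Big(e^N\delta+|\xi|^{-1}[h]_\xi+\eps^2|\xi|^4[\sigma_1-\sigma_2]_\xi+\eps^2|\xi|^2[a_1-a_2]_\xi\Big)\,.
\]
We multiply by $(1+|\xi|)^\alpha$, take $L^2$-norms and use \eqref{eq:bracket}. The frequencies $|\xi|\le2\tau_0$ contribute at most $C\norm h_{H^{\alpha-1}}$. For any $\alpha'>\alpha$, the frequencies $|\xi|\ge N$ contribute at most $N^{\alpha-\alpha'}\norm h_{H^{\alpha'}}$. Thus
\[
 \norm h_{H^\alpha}\le C\Big(\norm h_{H^{\alpha-1}}+e^{2N}\delta+N^{\alpha-\alpha'}\norm h_{H^{\alpha'}}+\eps^2Y\Big)\,.
\]
Next we apply Proposition~\ref{prop:integral} to arbitrary solutions $u_j$, with $\tau=\tau_0$ and $\zeta_2=-\zeta_1$. Together with Lemma~\ref{lem:low}, it gives
\[
 \norm h_{H^{\alpha-1}}\le\kappa\norm h_{H^\alpha}+C_\kappa\big(\delta+\eps\norm h_{H^\alpha}+\eps^2Y\big)\,.
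\]
We first fix $\kappa$ small and then take $\eps$ small. The result is
\begin{equation}\label{eq:potential}
 \norm h_{H^\alpha}\le C\Big(e^{2N}\delta+N^{\alpha-\alpha'}\norm h_{H^{\alpha'}}+\eps^2Y\Big)\,.
\end{equation}

\step{Step 2: from the potential to the coefficients}
If $\sigma_1=\sigma_2$, we take $(\alpha,\alpha')=(0,s)$. If $a_1=a_2=a$, we take $(\alpha,\alpha')=(-2,s-2)$. In both cases $\norm h_{H^{\alpha'}}\le C$, and we claim that
\begin{equation}\label{eq:coercive}
 \err=Y_\alpha\le C\norm h_{H^\alpha}\,.
\end{equation}
In the first case this is clear, since $h=(a_1-a_2)/D$. In the second case we argue as in \cite{Ale}. With $z=\sqrt{D_1D_2}$ and $\ell=\frac12\log(D_1/D_2)$, we have
\[
 -\nabla\cdot(z\nabla\ell)+V\ell=-zh\,,\qquad V=2a\,\frac{\sinh\ell}\ell\,\mathbf 1_\Omega\ge0\,.
\]
Solve $-\nabla\cdot(z\nabla\psi)+V\psi=\ell$ with $\psi\in H^2\cap H_0^1(B_2)$. Then $\norm\ell^2=-\int zh\psi\le C\norm h_{H^{-2}}\norm\ell$, which proves \eqref{eq:coercive}.

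By \eqref{eq:coercive}, $\eps^2Y\le C\eps^2N^2\norm h_{H^\alpha}$. This term can be absorbed in \eqref{eq:potential} when $\eps N$ is small. Hence there is $c_1>0$ such that
\begin{equation}\label{eq:split}
 \err\le C\big(e^{2N}\delta+N^{-s}\big)\qquad\text{for }2\tau_0\le N\le c_1/\eps\,.
\end{equation}
We take $c_1$ so small that this range is empty unless $\eps$ is as small as Step 1 requires.

\step{Step 3: the ballistic part}
This step holds for all $\eps\le1$, and is a version of the singular decomposition in \cite{CS,LLU,LS}. Let $\Sigma=\sigma/\eps+\eps a$. For $(x,v)\in\Gamma_+$, let $\mathcal X\Sigma(x,v)$ be the integral of $\Sigma$ over the chord that ends at $x$ with direction $v$.

Divide $\Ss^{d-1}$ into $k$ sets of measure $1/k$. For one such set $U$, take $\phi=\mathbf 1_U(v)$. The unscattered part of the solution is bounded by $\mathbf 1_U$, and equals $\mathbf 1_Ue^{-\mathcal X\Sigma}$ on $\Gamma_+$. Its integral against $p$ is at most $C/k$. The operator that adds one collision has norm at most $1-e^{-C/\eps}$ on $L^\infty$. So the scattered part is at most $Ce^{C/\eps}/k$, and
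\[
 \norm{\mathbf 1_U(e^{-\mathcal X\Sigma_1}-e^{-\mathcal X\Sigma_2})}_{L^2(\Gamma_+)}\le Ck^{-1/2}\big(\delta+e^{C/\eps}/k\big)\,.
\]
We sum the squares over $U$ and let $k\to\infty$. This gives $\norm{\mathcal X(\Sigma_1-\Sigma_2)}_{L^2(\Gamma_+)}\le Ce^{C/\eps}\delta$. By the Fourier slice theorem, the same bound holds for $\norm{\Sigma_1-\Sigma_2}_{H^{-1/2}}$. If one coefficient is common to both media, interpolation with $H^s$ gives
\begin{equation}\label{eq:Holder}
 \err\le Ce^{C_1/\eps}\delta^{\frac{2s}{2s+1}}\,.
\end{equation}

\step{Choice of the parameters}
Let $N=\min\{\frac14|\log\delta|,\,c_1/\eps\}$. Then \eqref{eq:split} gives
\begin{equation}\label{eq:almost}
 \err\le C\big(|\log\delta|^{-s}+\eps^s\big)\,.
\end{equation}
If $N<2\tau_0$, this holds trivially by the a priori bound. When $|\log\delta|\le4C_1/\eps$, the term $\eps^s$ is at most $C|\log\delta|^{-s}$. When $|\log\delta|>4C_1/\eps$, \eqref{eq:Holder} gives $\err\le C\delta^{1/2}$. This proves \eqref{eq:main}.

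For a general admissible pair, we use \eqref{eq:potential} with the same $N$, with $(\alpha,\alpha')=(0,s-2)$, and with $Y\le Y_2\le C$. This proves \eqref{eq:main-q}.
\end{proof}

\section{Angularly Averaged Data: Carleman Estimate}\label{sec:averaged}

Theorem~\ref{thm:averaged} follows from a unique continuation property. If nothing enters the domain, then the net flux controls the whole outgoing distribution.

\begin{prop}\label{prop:UC}
Suppose $g,\,v\cdot\nabla g\in L^2(\Omega\times\Ss^{d-1})$, $Tg=0$ in $\Omega\setminus K$, and $g|_{\Gamma_-}=0$. Let $J=\eps^{-1}\vint{(n\cdot v)g}$ on $\partial\Omega$. Then
\[
 \norm g_{L^2(\Gamma_+)}\le C\eps\norm J_{L^2(\partial\Omega)}+Ce^{-c/\eps}\norm g\,.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:averaged}]
Let $\iota:L^2(\partial\Omega)\to L^2(\Gamma_-)$ be the inclusion. Then $\norm\iota\le1$ and $\Lambda_1-\Lambda_2=\iota^*\cD\iota$, so $\bar\delta\le\delta$. Apply Proposition~\ref{prop:UC} to the difference of the solutions for the two media with the same data $\phi$. With Lemma~\ref{lem:energy}(a), we get
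\[
 \norm{\cD\phi}\le C\norm{\iota^*\cD\phi}+Ce^{-c/\eps}\norm\phi\,.
\]
For general $\phi$ this gives $\delta\le C\norm{\iota^*\cD}+Ce^{-c/\eps}$. For isotropic $\phi$ it gives $\norm{\cD\iota}\le C\bar\delta+Ce^{-c/\eps}$. Since $\cD$ is symmetric, $\norm{\iota^*\cD}=\norm{\cD\iota}$, and \eqref{eq:equivalence} follows.

Let $\eta=\max\{\bar\delta,e^{-c/\eps}\}$. If $\eta$ is small, then $\delta\le\eta^{1/2}$, and the remaining claims follow from Theorem~\ref{thm:stability}. Otherwise they follow from the a priori bound.
\end{proof}

We turn to the proposition. Let $t(x)$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Fix a small $t_0>0$ such that $t$ is smooth on $\{|t|\le4t_0\}$ and $K\subseteq\{t>4t_0\}$. For $|t|\le2t_0$ define
\[
 \Psi=-4\tau t+\frac{\tau t^2}{4t_0}\,,\qquad \Phi=\Psi+\log\cosh(\tau t)\,.
\]
As functions of $t$, both have derivatives in $[-6\tau,-2\tau]$. We extend them continuously by constants on $\{t\ge2t_0\}$ and on $\{t\le-2t_0\}$. The following Carleman estimate is proved in Appendix~\ref{app:technical}. Its second term gains a factor $\tau^{1/2}$ within distance $1/\tau$ of $\partial\Omega$, and this gain allows us to take $\tau$ of order $1/\eps$.

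\begin{lem}\label{lem:Carleman}
If $t_0$ is small and $\tau$ is large, then every $V\in H^2(\R^d)$ with compact support in $\{|t|<2t_0\}$ satisfies
\[
 \tau^{3/2}\norm V_\Phi+\tau^2\norm V_\Psi\le C\norm{\Delta V}_\Phi\,.
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:UC}]
We normalize $\norm g=1$ and write $\beta=\norm g_{L^2(\Gamma_+)}$. Let $\chi$ be a smooth cutoff that equals $1$ for $t\le3t_0$ and $0$ for $t\ge4t_0$. Lemma~\ref{lem:energy}(b) with $\omega=\chi$ gives $\beta\le C$. It therefore suffices to treat small $\eps$.

Let $\tau=\kappa/\eps$, where $\kappa\le c_0/24$ will be chosen at the end, and let $\eps$ be small in terms of $\kappa$. The constants $C$ below do not depend on $\kappa$. We write $\mathfrak e$ for any quantity bounded by $C_\kappa e^{-c_\kappa/\eps}$, and we set
\[
 A=\tau^{-1/2}\beta+\tau^{-3/2}\norm J\,.
\]

\step{Step 1: extension across the boundary}
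Define $b(x+\ell v,v)=e^{-\ell/\eps}g(x,v)$ for $(x,v)\in\Gamma_+$ and $\ell>0$, and $b=0$ elsewhere. By convexity, $b$ is well defined and vanishes in $\Omega$. The map $(x,\ell)\mapsto x+\ell v$ has Jacobian $n\cdot v$, and $|t|\le\ell$ on the ray. Hence
\begin{equation}\label{eq:b}
 \norm{e^{|t|/(2\eps)}b}\le\eps^{1/2}\beta\,,\qquad \eps v\cdot\nabla b+b=\eps(n\cdot v)g\rd S\quad\text{in }\R^d\,.
\end{equation}
The function $G=\mathbf 1_\Omega\chi g+b$ has no jump along characteristics. It satisfies
\[
 \eps^2TG=S+S'\,,\qquad S=(\sigma L+\eps^2a-1)b\,,\qquad S'=\eps(v\cdot\nabla\chi)g\,.
\]
Let $u=\gamma^{-1}\vint G$. By \eqref{eq:T-to-P},
\[
 \eps^2\cP u=Z+Z'\,,\qquad Z=\gamma\vint{\cR S}\,,\qquad Z'=\gamma\vint{\cR S'}\,.
\]
Since $S'$ is supported in $\{t\ge3t_0\}$, we have $\norm{Z'}_\Phi\le\mathfrak e$.

Averaging the equation for $\cR S$ and the equation in \eqref{eq:b}, we find
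\[
 \vint{\cR S}=\eps\nabla\cdot\vint{v(b-\cR S)}+\eps^2a\vint{b-\cR S}-\eps^2J\rd S\,.
\]
The operator $\cR$ is bounded with the weight $c_0|t|/\eps$, as one sees by truncating this weight. Therefore
\begin{equation}\label{eq:dipole}
 Z=\eps\nabla\cdot W+\eps W_0-\eps^2\gamma J\rd S\,,\qquad
 \big\|e^{c_0|t|/\eps}(|Z|+|W|+|W_0|)\big\|\le C\eps^{1/2}\beta\,.
\end{equation}
Thus, apart from the net flux, the boundary source acts to leading order as a thin dipole layer.

\step{Step 2: an elliptic equation}
The operator $\cP$ equals its transpose, since the transpose of $\cR$ is obtained by reversing $v$. So Proposition~\ref{prop:reduction} gives $\cP=\cH E^\top+Q^\top$. By duality, $E^\top$, its inverse and $Q^\top$ obey the same weighted bounds. Let $U=(1-\eps^2\Delta)^{-1}E^\top u$. Then
\[
 -\Delta U=\eps^{-2}(Z+Z')-Q^\top u\,,\qquad E^\top u=U+Z+Z'-\eps^2Q^\top u\,.
\]
We have $\Psi\le\Phi\le6\tau|t|$ and $\eps^{1/2}\beta\le A$. Hence the second identity and \eqref{eq:dipole} give
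\begin{equation}\label{eq:u-U}
 \norm u_\Phi\le C(\norm U_\Phi+A)+\mathfrak e\,,\qquad \norm u_\Psi\le C(\norm U_\Psi+A)+\mathfrak e\,.
\end{equation}

\step{Step 3: contribution from the boundary source}
Let $\eps_1=c_0/(24\tau)$ and $U_1=\eps^{-2}(\eps_1^{-2}-\Delta)^{-1}Z$. We claim that
\begin{equation}\label{eq:U1}
 \norm{U_1}_\Phi\le CA\,.
\end{equation}
Take $F$ with $\norm F_{-\Phi}=1$, and let $\psi=(\eps_1^{-2}-\Delta)^{-1}F$. Lemma~\ref{lem:calculus}, with $\eps_1$ in place of $\eps$, gives $\norm{\nabla^j\psi}_{-\Phi}\le C\tau^{j-2}$ for $j\le2$. By the trace inequality, on each level set $\{t=t'\}$ with $|t'|\le t_0$ we have
\[
 \norm{e^{-\Phi}\psi}_{L^2(\{t=t'\})}\le C\tau^{-3/2}\,,\qquad \norm{e^{-\Phi}\nabla\psi}_{L^2(\{t=t'\})}\le C\tau^{-1/2}\,.
\]
We integrate the squares against $e^{-c_0|t'|/\eps}$, and use the volume bounds on $\{|t|\ge t_0\}$. Since $2\Phi\le c_0|t|/\eps$, we obtain
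\[
 \big\|e^{-c_0|t|/\eps}(|\psi|+|\nabla\psi|)\big\|\le C(\eps/\tau)^{1/2}\,.
\]
By \eqref{eq:dipole},
\[
 \Big|\int U_1F\Big|=\eps^{-2}\Big|\int Z\psi\Big|\le C\eps^{-1}\cdot\eps^{1/2}\beta\cdot(\eps/\tau)^{1/2}+C\tau^{-3/2}\norm J\le CA\,.
\]
This proves \eqref{eq:U1}.

\step{Step 4: the Carleman estimate}
The function $V=U-U_1$ belongs to $H^2(\R^d)$ and satisfies
\[
 -\Delta V=\eps_1^{-2}U_1+\eps^{-2}Z'-Q^\top u\,.
\]
We first check that the region $\{|t|\ge t_0\}$ is negligible. Let $\Phi_0=24\tau\min\{\max(-t,0),t_0\}$. This weight is allowed both for $\eps$ and for $\eps_1$. The functions $u$ and $Z$ are bounded in $L^2_{\Phi_0}$. Hence $U$, $U_1$ and their gradients are $O(\eps^{-2})$ in $L^2_{\Phi_0}$. On $\{|t|\ge t_0\}$ we have $\Phi\le\Phi_0-2\tau t_0$. So the $L^2_\Phi$-norms of $V$ and $\nabla V$ over this region are at most $\mathfrak e$.

Multiply $V$ by a cutoff that equals $1$ on $\{|t|\le t_0\}$ and is supported in $\{|t|<2t_0\}$. Lemma~\ref{lem:Carleman} and \eqref{eq:U1} give
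\[
 \tau^{3/2}\norm V_\Phi+\tau^2\norm V_\Psi\le C\big(\norm u_\Phi+\tau^2A\big)+\mathfrak e\,.
\]
By \eqref{eq:u-U} and \eqref{eq:U1}, we may replace $V$ by $u$ on the left. Since $\tau$ is large, the term $C\norm u_\Phi$ is absorbed, and
\begin{equation}\label{eq:u-Psi}
 \norm u_\Psi\le CA+\mathfrak e\,.
\end{equation}

\step{Choice of the parameter}
Apply Lemma~\ref{lem:energy}(b) with $\omega=\chi e^\Psi$. We have $\omega=1$ on $\partial\Omega$ and $\chi\vint g=\gamma u$ in $\Omega$. Hence
\[
 \eps^{-1}\beta^2+\eps^{-2}\norm{\omega g^\perp}^2\le C\tau^2\big(\norm u_\Psi^2+\norm{\omega g^\perp}^2\big)+\mathfrak e\,.
\]
For small $\kappa$ the term with $g^\perp$ is absorbed. Then \eqref{eq:u-Psi} gives
\[
 \beta\le C\eps^{1/2}\tau A+\mathfrak e=C\kappa^{1/2}\beta+C\kappa^{-1/2}\eps\norm J+\mathfrak e\,.
\]
We conclude by fixing $\kappa$ with $C\kappa^{1/2}\le1/2$.
\end{proof}

\section{Optimality: Polynomial Solutions}\label{sec:optimal}

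In this section we prove Theorem~\ref{thm:optimal}. The idea is that, up to an error $e^{-cN}$, the data of a radial inclusion consist of only $N$ real numbers. All functions here are real.

Fix $R$ with $\bar B_{2R}\subseteq\Omega$. Let $T_0$ be the operator for the constant medium $(1,0)$, and let $\cN=L+\Pi$. For a harmonic polynomial $H$, define the finite sum
\[
 f_H=\sum_{j\ge0}(-\eps\cN^{-1}v\cdot\nabla)^jH\,.
\]
It satisfies $(\eps v\cdot\nabla+\cN)f_H=H$. For $j\ge1$, the homogeneous polynomial $\vint{(\cN^{-1}v\cdot y)^j1}$ is $O(d)$-invariant, hence divisible by $y\cdot y$. Thus $\vint{f_H}=H$, and so $T_0f_H=0$. We measure solutions by
\[
 |f|_*=\norm f_{L^2(B_{R/4}\times\Ss^{d-1})}+\eps^{-1}\norm{f^\perp}_{L^2(B_{R/4}\times\Ss^{d-1})}\,.
\]

\begin{lem}\label{lem:polynomial}
There is $c_2>0$ with the following property. Suppose $T_0f=0$ in $B_R$ and $\norm f\le1$. For each integer $1\le N\le c_2/\eps$, there is a harmonic polynomial $H$ of degree less than $N$ with $|f-f_H|_*\le Ce^{-cN}$.
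\end{lem}

\begin{proof}
Let $\rho=\vint f$, and take $\chi\in C_c^\infty(B_R)$ equal to $1$ on $B_{4R/5}$. Then $\eps^2T_0(\chi f)=S$ with $S=\eps(v\cdot\nabla\chi)f$. For this medium $Q=0$ and $\gamma$ is constant, so \eqref{eq:T-to-P} gives
\[
 \eps^2\cH(\chi\rho)=z\,,\qquad z=\gamma^2E^{-1}\vint{\cR S}\,.
\]
The support of $S$ has a positive distance from $B_{3R/4}$. The weighted bounds in Proposition~\ref{prop:reduction} therefore give $\norm z_{L^2(B_{3R/4})}\le Ce^{-c/\eps}$. Applying $1-\eps^2\Delta$, we get $-\Delta(\rho-z)=\eps^{-2}z$ in $B_{3R/4}$. Hence $\rho$ is within $Ce^{-c/\eps}$ of a harmonic function in $L^2(B_{3R/4})$.

Let $H$ be the Taylor polynomial of degree $N-1$ of this harmonic function. By the orthogonality of spherical harmonics,
\[
 \norm H_{L^2(B_{3R/4})}\le C\,,\qquad \norm{\rho-H}_{L^2(B_{R/2})}\le C(2/3)^N+Ce^{-c/\eps}\le Ce^{-cN}\,.
\]
The derivatives of $H$ of order $j$ are bounded by $C(Cj)^j$ on $B_{R/2}$. For small $c_2$, the norm of $f_H$ on $B_{R/2}$ is then at most $C\sum_j(C\eps N)^j\le C$.

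Now apply Lemma~\ref{lem:energy}(b) to $g=f-f_H$. We use $\omega=\chi_1e^{-N(|x|-R/4)_+}$, where $\chi_1\in C_c^\infty(B_{R/2})$ equals $1$ on $B_{R/3}$. This gives
\[
 \eps^{-1}\norm{\omega g^\perp}\le CN\big(\norm{\omega(\rho-H)}+\norm{\omega g^\perp}\big)+Ce^{-cN}\,.
\]
For small $c_2$ the term with $g^\perp$ is absorbed, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $1\le N\le c_2/\eps$. We consider radial media that satisfy the a priori bounds and equal $(1,0)$ outside $B_{R/4}$.

\step{Step 1: reduction to $N$ numbers}
Let $T$ be the operator of such a medium. Let $f$ and $f'$ solve $T_0f=T_0f'=0$ in $B_R$, with incoming data in $L^2$. Let $\tilde f$ solve $T\tilde f=0$ in $B_R$ with the same incoming data as $f$. Define
\[
 \cB_T(f,f')=\int_{B_R}\vint{\check f'\,(T-T_0)\tilde f}\rd x\,.
\]
The difference $w=\tilde f-f$ has zero incoming data and satisfies $Tw=-(T-T_0)f$. Testing with $w$ gives $\eps^{-1}\norm{w^\perp}+\norm{\sqrt a\,w}\le C|f|_*$. Consequently,
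\begin{equation}\label{eq:BT}
 |\cB_T(f,f')|\le C|f|_*|f'|_*\,.
\end{equation}

The bilinear form $(H,H')\mapsto\cB_T(f_H,f_{H'})$ is $O(d)$-invariant. The spaces of spherical harmonics of a given degree are pairwise inequivalent, absolutely irreducible representations of $O(d)$. By Schur's lemma, the restriction of this form to degrees less than $N$ is determined by $N$ real numbers. For fixed $\eps$, these numbers depend continuously on the medium.

Suppose that two media have the same $N$ numbers. If $f$ and $f'$ have incoming data of norm $1$, then $|f|_*+|f'|_*\le C$ by Lemma~\ref{lem:energy}. Lemma~\ref{lem:polynomial} and \eqref{eq:BT} then give $|(\cB_{T_1}-\cB_{T_2})(f,f')|\le Ce^{-cN}$. By \eqref{eq:identity}, the albedo operators of the two media on $B_R$ differ by at most $C\eps e^{-cN}$.

\step{Step 2: from the ball to $\Omega$}
Let $T_jf_j=0$ in $\Omega$, with incoming data of norm $1$. By Lemma~\ref{lem:energy}, both $f_j$ and $v\cdot\nabla f_j=-\eps^{-1}\sigma_jLf_j-\eps a_jf_j$ are bounded in $L^2(B_{3R/2}\times\Ss^{d-1})$. Integrating along lines, we see that the incoming traces of $f_j$ on $\partial B_R$ are bounded in $L^2$. The integral $\cB(f_1,f_2)$ is the same for $\Omega$ and for $B_R$. Using \eqref{eq:identity} in both domains, we obtain
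\begin{equation}\label{eq:small-data}
 \delta\le Ce^{-cN}\,.
\end{equation}

\step{Step 3: two media with the same numbers}
We use the Borsuk--Ulam theorem, as is done for nonlinear widths in \cite{DHM}. Choose radial bump functions $\theta_0,\dots,\theta_N$ supported in disjoint shells of width comparable to $1/N$ inside $\{R/8<|x|<R/6\}$. We normalize them so that $\norm{\theta_i}=1$, and then $\norm{\theta_i}_{H^s}\le CN^s$. For $z\in\Ss^N$ let
\[
 \theta_z=\kappa N^{-s}\sum_{i=0}^Nz_i\theta_i\,.
\]
For a small fixed $\kappa$, we have $\norm{\theta_z}_{H^s}\le1$ and $|\theta_z|\le1/2$. Let $a_0\in C_c^\infty(B_{R/4})$ be radial and nonnegative, with $a_0=1$ on $B_{R/6}$.

Consider either the family $(1,a_0+\theta_z)$ or the family $(1+\theta_z,0)$. Step 1 defines a continuous map from $\Ss^N$ to $\R^N$, and this map takes the same value at some pair of points $\pm z$. The two corresponding media satisfy \eqref{eq:small-data} and $\err=2\kappa N^{-s}$.

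Given $\eta\le1/2$, we can choose $N\le C|\log\eta|$ so that \eqref{eq:small-data} gives $\delta\le\eta$. The condition $N\le c_2/\eps$ holds if $\eta\ge e^{-c/\eps}$ with $c$ small.
\end{proof}

\appendix

\section{Energy Estimates}\label{app:energy}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
We may assume that $f$ is real. Multiply the equation by $\omega^2f$ and use \eqref{eq:gap}:
\[
 \frac1{2\eps}\Big(\norm{\omega f}_{L^2(\Gamma_+)}^2-\norm{\omega f}_{L^2(\Gamma_-)}^2\Big)+\frac c{\eps^2}\norm{\omega f^\perp}^2\le\frac1\eps\int_\Omega\omega\nabla\omega\cdot\vint{vf^2}\rd x\,.
\]
Since $\vint{vf^2}=\vint{vf^\perp(f+\vint f)}$, the right side is at most $2\eps^{-1}\norm{\omega f^\perp}\norm{f\nabla\omega}$. This proves (b). The choice $\omega=1$ gives $\norm f_{L^2(\Gamma_+)}+\norm{f^\perp}\le C\norm f_{L^2(\Gamma_-)}$.

To bound $\rho=\vint f$ we use a test function, in the spirit of \cite{EGKM}. Let $\psi\in H^2\cap H^1_0(\Omega)$ solve $-\nabla\cdot(D\nabla\psi)+a\psi=\rho$, and let $\psi_\eps=\psi+\eps dD\,v\cdot\nabla\psi$. Then
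\[
 T^\top\psi_\eps=-v\cdot\nabla(dD\,v\cdot\nabla\psi)+a\psi_\eps\,.
\]
This function has average $\rho$ and norm at most $C\norm\rho$. On $\partial\Omega$, the function $\eps^{-1}\psi_\eps$ also has norm at most $C\norm\rho$. Testing $Tf=0$ against $\psi_\eps$ therefore gives
\[
 \norm\rho^2\le C\norm\rho\big(\norm{f^\perp}+\norm f_{L^2(\Gamma_+)}+\norm f_{L^2(\Gamma_-)}\big)\,,
\]
which proves (a).
\end{proof}

\section{Products of Solutions}\label{app:density}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
Suppose that the lemma fails for some $\kappa$. Then there are potentials $q_j^k$ and distributions $g^k$ such that $\norm{g^k}_{H^{\alpha-1}}=1$, $\norm{g^k}_{H^\alpha}\le1/\kappa$, and the suprema tend to $0$. Along a subsequence, $q_j^k\to q_j$ in $C^{m+4}$, and $g^k\to g$ weakly in $H^\alpha$ and strongly in $H^{\alpha-1}$. In particular $g\ne0$.

Let $u_j\in H^{m+4}(B_2)$ solve $(-\Delta+q_j)u_j=0$. Using \eqref{eq:inverses} with a fixed $\zeta$, set
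\[
 u_j^k=u_j+(-\Delta+q_j^k)^{-1}\big((q_j-q_j^k)u_j\big)\,.
\]
These functions solve the equation with potential $q_j^k$ and converge to $u_j$ in $H^{m+4}(B_2)$. Hence $\int gu_1u_2=0$ for all such $u_1,u_2$. We show that this forces $g=0$.

Inequality \eqref{eq:Fourier} holds with $g$ in place of $h$. It gives $|\hat g(\xi)|\le C|\xi|^{-1}[g]_\xi$ for $|\xi|\ge2\tau_0$. By \eqref{eq:bracket}, $g$ gains one derivative. Repeating this, we find $g\in H^2$.

Let $d\ge3$. Given $\xi$, choose orthonormal $e,e'\perp\xi$, and use \eqref{eq:CGO} with
\[
 \zeta_{1,2}=-\tfrac i2\xi\pm\Big(\tau e+i\sqrt{\tau^2-|\xi|^2/4}\,e'\Big)\,.
\]
Letting $\tau\to\infty$ gives $\hat g(\xi)=0$, as in \cite{SyU}.

For $d=2$ we recall the argument of Bukhgeim \cite{Buk}, with estimates of the kind used in \cite{GT}. Identify $\R^2$ with $\C$, and let $\partial^{-1},\bar\partial^{-1}$ be the Cauchy transforms on $B_3$. They map $L^{4/3}$ to $L^4$, and $L^4$ to $W^{1,4}$. For $z_0\in B_1$, put $\varphi=(z-z_0)^2$ and $\psi=\varphi+\bar\varphi$. Let $\chi$ be a cutoff at scale $\tau^{-1/2}$ that equals $1$ near $z_0$. For $F\in W^{1,4}$ supported in $\bar B_1$, we have
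\[
 e^{i\tau\psi}F=\partial(e^{i\tau\psi}G)+e^{i\tau\psi}(\chi F-\partial G)\,,\qquad G=\frac{(1-\chi)F}{2i\tau(z-z_0)}\,.
\]
H\"older's inequality and $W^{1,4}\subseteq L^\infty$ give $\norm G_{L^4}+\norm{\chi F-\partial G}_{L^{4/3}}\le C\tau^{-3/4}\norm F_{W^{1,4}}$. Therefore
\begin{equation}\label{eq:oscillatory}
 \norm{\partial^{-1}(e^{i\tau\psi}F)}_{L^4}+\Big|\int e^{i\tau\psi}F\Big|\le C\tau^{-3/4}\norm F_{W^{1,4}}\,.
\end{equation}
For large $\tau$, the equation
\[
 w_1=1+\tfrac14\bar\partial^{-1}\big(e^{-i\tau\psi}\partial^{-1}(e^{i\tau\psi}q_1w_1)\big)
\]
thus has a solution with $\norm{w_1-1}_{W^{1,4}}\le C\tau^{-3/4}$. The function $u_1=e^{i\tau\varphi}w_1$ solves $(-\Delta+q_1)u_1=0$ in $B_3$, and lies in $H^{m+4}(B_2)$ by elliptic regularity. Exchanging $\partial$ and $\bar\partial$ gives $u_2=e^{i\tau\bar\varphi}w_2$ in the same way.

Since $g\in H^2\subseteq W^{1,4}$, we can apply \eqref{eq:oscillatory} to $F=g(w_1w_2-1)$. This shows that $\int e^{i\tau\psi}g=O(\tau^{-3/2})$, uniformly in $z_0\in B_1$. On the other hand, by Plancherel's theorem, $\frac{2\tau}\pi\int e^{i\tau\psi}g$ converges to $g(z_0)$ in $L^2$ as a function of $z_0$. Hence $g=0$.
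\end{proof}

\section{Some Weighted Estimates}\label{app:technical}

\begin{proof}[Proof of Lemma~\ref{lem:calculus}]
First let $b=b(y)$, with $|b|\le1$ for $|\re y|\le2c_0$. On $X^m_\zeta$ the operator $b(\eps\nabla)$ is diagonal, so its norm is at most $1$. For compactly supported $u\in L^2(\R^d)$, a shift of contour gives
\[
 \norm{e^{\theta\cdot x/\eps}b(\eps\nabla)u}\le\norm{e^{\theta\cdot x/\eps}u}\,,\qquad \theta\in\R^d\,,\ |\theta|\le2c_0\,.
\]
Let $\mathbf 1_j$ be the indicator of the cube $\eps(j+[0,1)^d)$, $j\in\Z^d$. Choosing $\theta$ along $j-j'$, we obtain
\[
 \norm{\mathbf 1_jb(\eps\nabla)\mathbf 1_{j'}}_{L^2\to L^2}\le Ce^{-2c_0|j-j'|}\,.
\]
Between these cubes $\Phi$ varies by at most $c_0|j-j'|+C$. Schur's test then bounds $b(\eps\nabla)$ on $L^2_\Phi$.

For a general symbol, $\sup_y|b_l(y)|\le C(1+|l|)^{-m_*}$. Multiplication by $e^{il\cdot x}$ has norm at most $C(1+|l|)^m$ on $X$. Summing over $l$ gives the first claim. Next,
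\[
 \Op(b)\Op(b')-\Op(bb')=\sum_{l,l'}e^{i(l+l')\cdot x}\big(b_l(\eps\nabla+i\eps l')-b_l(\eps\nabla)\big)b'_{l'}(\eps\nabla)\,.
\]
By Cauchy's estimates, $|b_l(y+i\eps l')-b_l(y)|\le C\eps|l'|(1+|l|)^{-m_*}$ for $|\re y|\le2c_0$. Since $m_*=m+d+2$, the double series converges and is $O(\eps)$.
\end{proof}

The proof of the Carleman estimate is the usual commutator calculation. The weight has extra convexity near one hypersurface, much like the weights used for transmission problems in \cite{LR}.

\begin{proof}[Proof of Lemma~\ref{lem:Carleman}]
We may assume that $V$ is real and smooth. We use normal coordinates with the measure $\mathrm dS\rd t$, and primes denote derivatives in $t$. Up to first-order terms with bounded coefficients, $\Delta=\partial_t^2-A_t$. Here $A_t\ge0$ is a self-adjoint elliptic operator in divergence form on $\partial\Omega$. It satisfies $|(A_t'W,W)|\le C_*(A_tW,W)$ for each $t$, with $C_*$ independent of $t_0$.

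Let $W=e^\Phi V$. Then $e^\Phi(\partial_t^2-A_t)V=P_+W+P_-W$, where
\[
 P_+=\partial_t^2+\Phi'^2-A_t\,,\qquad P_-=-2\Phi'\partial_t-\Phi''\,.
\]
Integration by parts gives
\[
 2\int P_+W\,P_-W=\int\Big(4\Phi''W'^2+(4\Phi'^2\Phi''-\Phi'''')W^2-2\Phi'\,WA_t'W\Big)\,.
\]
We have $\Phi''=\tau/(2t_0)+\tau^2\sech^2(\tau t)$, $\Phi''''\le4\tau^2\Phi''$, and $2\tau\le|\Phi'|\le6\tau$. Hence
\[
 \norm{(P_++P_-)W}^2\ge\norm{P_+W}^2+\int\Phi''\big(4W'^2+12\tau^2W^2\big)-12C_*\tau\int WA_tW\,.
\]
Testing $P_+W$ against $W$ gives $\int WA_tW\le36\tau^2\norm W^2+\norm{P_+W}\norm W$. Since $\Phi''\ge\tau/(2t_0)$, it follows for small $t_0$ that
\[
 \norm{(P_++P_-)W}^2\ge\int\Phi''\big(W'^2+\tau^2W^2\big)+\tau\int WA_tW\,.
\]
The right side is at least $c\tau(\norm{\nabla W}^2+\tau^2\norm W^2)$, so it absorbs the first-order terms when $\tau$ is large. Finally, $\sech(\tau t)\,e^\Phi=e^\Psi$, and therefore
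\[
 \tau^2\int\Phi''W^2\ge c\big(\tau^3\norm V_\Phi^2+\tau^4\norm V_\Psi^2\big)\,.\qedhere
\]
\end{proof}

\end{document}
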